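\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf The Payne--P\'olya--Weinberger inequality fails for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ray}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the ball maximizes the ratio of the first two Dirichlet
eigenvalues of the $p$-Laplacian, as it does when $p=2$. In the limit
$p\to\infty$ the ball is the only optimal shape. Nevertheless, we prove that in
the plane the answer is negative for every finite $p>2$: the disc is not even a
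local maximizer among smooth domains in the $C^1$ topology. In each higher
dimension we give counterexamples for all $2<p<3$.

\medskip
\noindent\textbf{Keywords:} Optimal design, eigenvalue ratio, $p$-Laplacian,
oscillating boundaries.

\medskip
\noindent\textbf{2020 MSC} \textit{Primary}: 35P30, 35P15, 35J92, 49Q10.
\end{abstract}

\section{Introduction}

Given a bounded domain $\Omega\subset\R^n$, $n\ge2$, and $1<p<\infty$, write
$\lambda_1(\Omega)<\lambda_2(\Omega)$ for the two lowest eigenvalues of
\[
 -\Delta_pu=\lambda|u|^{p-2}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
This paper is about the optimal design problem
\begin{equation}\label{Pp}\tag{$\mathfrak P_p$}
 \sup\left\{\Gamma_p(\Omega):=\frac{\lambda_2(\Omega)}{\lambda_1(\Omega)}
 \ \Big|\ \Omega\subset\R^n\text{ a bounded domain}\right\}.
\end{equation}
The ratio is invariant under dilations, and the natural candidate is the unit
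ball, which we denote by $B$.

The subject begins with Payne, P\'olya and Weinberger \cite{PPW}, who
conjectured that the disc is optimal for the Laplacian. Ashbaugh and Benguria
\cite{AB} proved this in all dimensions, by an argument that depends on the
linearity of the equation. For $p\ne2$, Fleckinger, Harrell and de Th\'elin
\cite{FHT} obtained upper bounds for $\Gamma_p$ that depend only on $n$ and $p$.
Recent work of Chen and Hauer \cite{CH} estimates the gap $\lambda_2-\lambda_1$
on convex domains. These results do not identify an optimal shape. As far as we
know, the inequality
\begin{equation}\label{PPW}\tag{PPW}
 \Gamma_p(\Omega)\le\Gamma_p(B)\qquad\text{for every bounded domain }\Omega\subset\R^n
\end{equation}
has been neither proved nor disproved for any $p\in(1,\infty)\setminus\{2\}$.

Our starting point is the limit studied by Rossi and Teixeira \cite{RT} for a
volume-constrained $p$-Dirichlet problem. They let $p\to\infty$ and solve the
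limit problem with a barrier made of cones, whose positivity set is the optimal
domain. Under a compatibility condition on the data, this singles out one
asymptotic shape. In our setting, let $\rho_1(\Omega)$ be the inradius and
$\rho_2(\Omega)$ the largest common radius of two disjoint balls in $\Omega$.
Since $\lambda_i^{1/p}\to1/\rho_i$ by \cite{JLM,JL}, the limit problem is
\begin{equation}\label{Pinf}\tag{$\mathfrak P_\infty$}
 \sup\left\{\rho_1(\Omega)/\rho_2(\Omega)\ \big|\ \Omega\subset\R^n\text{ a bounded domain}\right\}.
\end{equation}
An elementary comparison with cones solves it.

\begin{theorem}\label{T1}
Balls are the only maximizers of \eqref{Pinf}, and
\[
 \lim_{p\to\infty}\sup_\Omega\Gamma_p(\Omega)^{1/p}=\lim_{p\to\infty}\Gamma_p(B)^{1/p}=2 .
\]
If $B$ is a largest ball contained in $\Omega_p$ and
$\Gamma_p(\Omega_p)^{1/p}\to2$, then
$\max_{x\in\partial B}\dist(x,\partial\Omega_p)\to0$.
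\end{theorem}

The ball is thus optimal both at $p=2$ and at $p=\infty$. Our main result is
that, in the plane, it is optimal at no exponent in between.

\begin{theorem}\label{T2}
Let $n=2$, $2<p<\infty$ and $\varepsilon>0$. There is a smooth simply connected
domain $\Omega=\Phi(B)$, where $\Phi$ is a $C^1$ diffeomorphism with
$\|\Phi-\mathrm{id}\|_{C^1(\overline B)}<\varepsilon$, such that
\[
 \lambda_1(\Omega)\le\lambda_1(B)\qquad\text{and}\qquad\lambda_2(\Omega)>\lambda_2(B).
\]
In particular, \eqref{PPW} is false in the plane for every finite $p>2$.
\end{theorem}

Our domain, like the optimal one in \cite{RT}, is the positivity set of a
barrier. For finite $p$ the cone $1-|x|$ becomes the $p$-harmonic function
$1-|x|^{(p-2)/(p-1)}$. We bend its lines of steepest descent in a layer of
thickness $1/k$ along the boundary, keeping the function $p$-harmonic. In the
resulting coordinates the energy of radial functions is unchanged, and
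$\lambda_1$ does not increase. A function whose boundary slope $g$ is not
constant pays an extra energy of order $k^{-3}\int|g|^{p-2}|g'|^2$, while its
mass changes only by $O(k^{-p-1})$. For $p>2$ the energy term is the larger one.

\begin{remark}
The same count explains why nothing happens at $p=2$. There the change of
coordinates is conformal, so the extra energy is absent.
\end{remark}

\begin{remark}
Transplanting radial functions along a Green function to bound $\lambda_1$ from
above is Hersch's harmonic transplantation \cite{He}. Our coordinates are a
$p$-harmonic function and its stream function, for which see \cite{AL}. The new
step is the lower bound for $\lambda_2$. It requires no symmetry, uniqueness or
nondegeneracy of the second eigenfunctions of the ball. We only use that their
nodal sets reach the boundary, a theorem of Bobkov and Kolonitskii \cite{BK}.
\end{remark}

In higher dimensions, small holes can play the role of the oscillations. It
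follows that in no dimension does the theorem of \cite{AB} extend to exponents
slightly above $2$.

\begin{theorem}\label{T3}
Let $n\ge3$ and $2<p<3$. There is a domain $\Omega\subset\R^n$, obtained from a
ball by removing finitely many disjoint closed balls, such that
$\Gamma_p(\Omega)>\Gamma_p(B)$.
\end{theorem}

\begin{remark}
We do not decide \eqref{PPW} for $1<p<2$, nor for $p\ge3$ when $n\ge3$. The proof
of Theorem \ref{T2} uses the quasiregularity of the gradient of a $p$-harmonic
function, which is a planar fact.
\end{remark}

Section 2 treats the limit problem. Section 3 sets up a comparison argument valid
in every dimension and applies it in the plane, and Section 4 applies it for
$n\ge3$. Two uniform estimates used along the way are proved in Section 5.

\section{Proof of Theorem \ref{T1}}

We first recall the variational description of the eigenvalues, allowing a
potential for later use. For $0\le V\in L^\infty(\Omega)$ put
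\[
 \Ray_V(u)=\frac{\int_\Omega(|\nabla u|^p+V|u|^p)}{\int_\Omega|u|^p}.
\]
The first eigenvalue $\lambda_1(\Omega,V)$ is the minimum of $\Ray_V$ on
$W^{1,p}_0(\Omega)\setminus\{0\}$. The second is
\begin{equation}\label{loop}
 \lambda_2(\Omega,V)=\inf\Big\{\max_{\mathbb S^1}\Ray_V\circ h\ \Big|\
 h:\mathbb S^1\to W^{1,p}_0(\Omega)\setminus\{0\}\text{ odd and continuous}\Big\},
\end{equation}
and its eigenfunctions $\varphi$ change sign; see \cite{DR,CR}. Testing the
equation with $\varphi^\pm$ gives $\Ray_V(\varphi^\pm)=\lambda_2(\Omega,V)$. Also,
\eqref{loop} implies
\begin{equation}\label{two}
 \lambda_2(\Omega,V)\le\max\{\Ray_V(u_1),\Ray_V(u_2)\}
 \qquad\text{if }u_1u_2=0\text{ and }u_1,u_2\not\equiv0 .
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}.}
For $p>n$, every bounded open set $G$ satisfies the Hardy inequality
\[
 \int_G|\nabla u|^p\ge\Big(1-\frac np\Big)^p\int_G\frac{|u|^p}{\dist(x,\partial G)^p},
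 \qquad u\in W^{1,p}_0(G);
\]
see \cite{Av}. The cone $(\rho-|x-x_0|)_+$ has Rayleigh quotient $c_p\rho^{-p}$,
where $c_p=(p+1)\cdots(p+n)/n!$. Hence
\begin{equation}\label{cones}
 \frac{1-n/p}{\rho_i(\Omega)}\le\lambda_i(\Omega)^{1/p}\le\frac{c_p^{1/p}}{\rho_i(\Omega)},
 \qquad i=1,2 .
\end{equation}
For $i=2$ we used \eqref{two}, and the fact that one of the sets $\{\varphi>0\}$
and $\{\varphi<0\}$ has inradius at most $\rho_2(\Omega)$. Since $c_p^{1/p}\to1$,
we get $\Gamma_p^{1/p}=(1+o(1))\rho_1/\rho_2$ uniformly in $\Omega$. Clearly
$\rho_1/\rho_2\le2$, with equality for a ball. This proves the two limits.

Now let $B$ be a largest ball in $\Omega$, and suppose that
$B_\eta(e)\subset\Omega$ for some $e\in\partial B$. The closed ball
$\overline B_{1/2}(e/2)$ lies in the open set $B\cup B_\eta(e)$. So, for some
$\rho>1/2$ depending only on $\eta$, the disjoint balls $B_\rho((3\rho-1)e)$ and
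$B_\rho((\rho-1)e)$ both lie in $\Omega$. Therefore $\rho_1/\rho_2\le1/\rho<2$,
which proves the last assertion. It also proves the first, because a domain that
strictly contains $B$ contains a point of $\partial B$. \hfill$\square$

\section{Proof of Theorem \ref{T2}}

From now on $p>2$ is fixed and $p'=p/(p-1)$. In $B$ we write $r=|x|$ and $d=1-r$.
The subscripts $r$ and $\tau$ denote radial and tangential components, and $z$ is
the positive radial first eigenfunction of $B$, which is comparable to $d$. The
integer $k$ is large. Constants never depend on $k$, and where a factor $\delta$
is displayed they do not depend on $\delta$ either.

We use the following regularity theory \cite{To,Li}. A solution of $-\Delta_pu=f$
in $B_\rho$ satisfies
\begin{equation}\label{grad}
 \sup_{B_{\rho/2}}|\nabla u|\le C\rho^{-1}\sup_{B_\rho}|u|+C(\rho\|f\|_\infty)^{1/(p-1)} .
\end{equation}
Bounded solutions with bounded right-hand side obey $C^{1,\alpha}$ estimates in
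the interior and up to any smooth piece of boundary on which they vanish. The
same holds with a smooth positive weight inside the divergence.

Let $\mathcal V_M$ be the set of $v\in W^{1,p}_0(B)$ such that
\[
 -\Delta_pv=f,\qquad|f|\le Md^{p-1},\qquad|\nabla f|\le Md^{p-2}.
\]
This set is bounded in $C^{1,\alpha}(\overline B)$. Suppose that
$v_k\in\mathcal V_M$ converges to $v$ in $C^1(\overline B)$, and put
$g=\partial_rv|_{\partial B}$. Near a compact subset $K$ of $\{g\ne0\}$ the
equations are uniformly elliptic. By Schauder's estimates the convergence there
is in $C^2$ up to the boundary. Since $v_k=0$ on $\partial B$, it follows that
\begin{equation}\label{taylor}
 \nabla_\tau v_k(re)=-d\,\big(\nabla_\tau g(e)+o(1)\big)
 \quad\text{as }k\to\infty,\ d\to0,\text{ uniformly for }e\in K .
\end{equation}
Note also that if $|g|$ is not constant, then $\nabla_\tau g\neq0$ at some point
of $\{g\ne0\}$. Otherwise a nonzero level set of $g$ would be open and closed in
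$\partial B$.

\subsection*{Comparison with the ball}

Here $n\ge2$ is arbitrary. Fix $a\in(3,p+1)$ and set $\ell_k=(1+kd)^{-a}$, so that
\begin{equation}\label{mass}
 \int_B\ell_k\,d^p\le Ck^{-a}=o(k^{-3}).
\end{equation}
Given functions $T_k:B\to[1/2,2]$, define
\[
 E_k(w)=\int_B\big(w_r^2+T_k^{-2}|\nabla_\tau w|^2\big)^{p/2},\qquad
 E_k^*(\sigma)=\int_B\big(\sigma_r^2+T_k^2|\sigma_\tau|^2\big)^{p'/2}.
\]
The Cauchy--Schwarz and H\"older inequalities give
\begin{equation}\label{holder}
 \int_B\sigma\cdot\nabla w\le E_k^*(\sigma)^{1/p'}E_k(w)^{1/p}.
\end{equation}

\begin{defi}\label{def}
A sequence of domains $\Omega_k$ with potentials $0\le V_k\in L^\infty(\Omega_k)$
is a \emph{layer deformation} of $B$ if there are maps
$\Phi_k:\overline B\to\overline\Omega_k$ with $\Phi_k(B)=\Omega_k$, Lipschitz
functions $m_k:B\to[1/2,1]$, and functions $T_k,J_k:B\to[1/2,2]$ with the
following properties.
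\begin{enumerate}
\item[(D1)] The maps $\Phi_k$ are uniformly bi-Lipschitz and converge uniformly
to the identity. Moreover,
\[
 |T_k-1|+|J_k-1|\le C\ell_k,\qquad|\nabla m_k|\le C/d,\qquad V_k\circ\Phi_k\le C\ell_kd^{-p}.
\]
\item[(D2)] If $u\in W^{1,p}_0(\Omega_k)$ and $w=m_k\,(u\circ\Phi_k)$, then
\[
 \int_{\Omega_k}|u|^p=\int_BJ_k|w|^p,\qquad
 \int_{\Omega_k}\big(|\nabla u|^p+V_k|u|^p\big)\ge E_k(w),
\]
with equality in the last relation when $w=z$.
\item[(D3)] The solution $t_k\in W^{1,p}_0(\Omega_k)$ of $-\Delta_pt_k=1$
satisfies $t_k\circ\Phi_k\le Cd$.
\end{enumerate}
\end{defi}

The next lemma is proved in Section 5.

\begin{lemma}\label{Llip}
For a layer deformation, let $\varphi_k$ be an eigenfunction for
$\lambda_2(\Omega_k,V_k)$ with $\|\varphi_k\|_p=1$, and put
$\phi_k=m_k\,(\varphi_k\circ\Phi_k)$. For large $k$, the eigenvalues
$\lambda_2(\Omega_k,V_k)$ and the Lipschitz constants of $\phi_k$ are bounded,
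and $\|\phi_k^\pm\|_p\ge c>0$.
\end{lemma}

The following condition says that the layer lowers the cost of carrying a flux
that is not uniform along the boundary.

\begin{quote}
\textbf{(H)} Suppose that, along a subsequence, $v_k\in\mathcal V_M$ converges in
$C^1(\overline B)$ to $v$, and that $|\nabla v|$ is not constant on $\partial B$.
Put $\sigma_k=|\nabla v_k|^{p-2}\nabla v_k$. Then there are bounded
divergence-free fields $\xi_k$ on $B$ such that
\[
 \limsup_{k\to\infty}k^3\Big(E_k^*(\sigma_k+\xi_k)-\int_B|\sigma_k|^{p'}\Big)<0 .
\]
\end{quote}

\begin{lemma}\label{Lcomp}
If a layer deformation satisfies \textup{(H)}, then there is $c>0$ such that, for
all large $k$,
\[
 \lambda_1(\Omega_k,V_k)\le\lambda_1(B)+Ck^{-a},\qquad
 \lambda_2(\Omega_k,V_k)\ge\lambda_2(B)+ck^{-3}.
\]
\end{lemma}

\begin{proof}
The first bound follows from (D2) with $w=z$, from $E_k(z)=\int_B|\nabla z|^p$,
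and from \eqref{mass}.

Write $\lambda=\lambda_2(B)$. If the second bound fails, then
$\lambda_2(\Omega_k,V_k)\le\lambda+o(k^{-3})$ along a subsequence. For
$(s,t)\in\mathbb S^1$ let
\[
 w=\frac{s\phi_k^++t\phi_k^-}{\|s\phi_k^++t\phi_k^-\|_p}.
\]
By Lemma \ref{Llip} these functions are uniformly Lipschitz, so $|w|\le Cd$.
Applying (D2) to $\varphi_k^\pm$ and using \eqref{mass}, we get, uniformly in
$(s,t)$,
\begin{equation}\label{Ew}
 E_k(w)\le\lambda_2(\Omega_k,V_k)\int_BJ_k|w|^p\le\lambda+o(k^{-3}).
\end{equation}

Let $v\in W^{1,p}_0(B)$ solve $-\Delta_pv=|w|^{p-2}w$. Then $v\in\mathcal V_M$ for
a fixed $M$, and
\begin{equation}\label{A}
 A:=\int_B|\nabla v|^p=\int_B|w|^{p-2}wv\le\|v\|_p .
\end{equation}
Thus $\Ray_0(v)\le A^{1-p}$. The map $(s,t)\mapsto v$ is odd, continuous and never
zero. By \eqref{loop} we can choose $(s,t)$ so that the corresponding
$w_k,v_k,A_k$ satisfy
\begin{equation}\label{Ak}
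 \lambda\le\Ray_0(v_k)\le A_k^{1-p}.
\end{equation}
Put $\sigma_k=|\nabla v_k|^{p-2}\nabla v_k$, so that $\int_B|\sigma_k|^{p'}=A_k$.
For every bounded divergence-free field $\xi$ we have
$\int_B(\sigma_k+\xi)\cdot\nabla w_k=\int_B|w_k|^p=1$. Hence \eqref{holder},
\eqref{Ew} and \eqref{Ak} give
\begin{equation}\label{contra}
 E_k^*(\sigma_k+\xi)\ge E_k(w_k)^{-1/(p-1)}\ge\lambda^{-1/(p-1)}-o(k^{-3})\ge A_k-o(k^{-3}),
\end{equation}
with errors independent of $\xi$.

Pass to a subsequence along which $w_k\to w$ uniformly and $v_k\to v$ in
$C^1(\overline B)$. By (D1), $E_k^*(\sigma_k)-A_k\to0$. Taking $\xi=0$ in
\eqref{contra}, we see that $A_k\to A=\lambda^{-1/(p-1)}$. Then \eqref{Ak} shows
that H\"older's inequality in \eqref{A} becomes an equality in the limit.
Therefore $v=Aw$, and $v$ is an eigenfunction for $\lambda_2(B)$.

The Pohozaev identity for $C^1$ solutions \cite{DMS} reads
$(p-1)\int_{\partial B}|\nabla v|^p=p\lambda\int_B|v|^p>0$. If $|\nabla v|$ were
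constant on $\partial B$, the constant would thus be positive, and $v$ would have
no zeros in $B$ near $\partial B$. But by \cite{BK}, for every second
eigenfunction of a ball, the closure of $\{x\in B\mid v(x)=0\}$ meets
$\partial B$. So $|\nabla v|$ is not constant on $\partial B$, and (H)
contradicts \eqref{contra}.
\end{proof}

\subsection*{The oscillating layer}

Now let $n=2$, and put
\[
 \beta=\frac1{p-1},\qquad\gamma=1-\beta>0,\qquad\nu=\sqrt\beta,\qquad\mu=\nu/2 .
\]
We work on the half-cylinder of points $(X,Y)\in(\R/2\pi\mathbb Z)\times[0,\infty)$,
and $\langle\cdot\rangle$ denotes the mean in $X$. Let $\mathcal X^j$ be the
Banach space of functions $b$ that are even in $X$, have $\langle b\rangle=0$ for
every $Y$, and have finite norm $\|e^{\mu Y}b\|_{C^{j,1/2}}$.

\begin{lemma}\label{Llayer}
For $(\delta,h)$ near $(0,0)$ there is a solution $b=b_{\delta,h}\in\mathcal X^2$ of
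\begin{equation}\label{layer}
 b_{YY}-\gamma h\,b_Y+\beta\Big(\frac b{1+b}\Big)_{XX}=0,\qquad b(X,0)=\delta\cos X .
\end{equation}
It depends continuously on $(\delta,h)$ and satisfies
$\|b_{\delta,h}\|_{\mathcal X^2}\le C|\delta|$. Furthermore, set
\[
 T=1+b_{\delta,0},\qquad Z=\frac\delta{\nu^2}\,\psi(\nu Y)\cos X,\qquad
 \psi(t)=\tfrac12(1+t-t^2)e^{-t},
\]
and define a quadratic form on $\R^2$ by
\[
 \mathcal Q(q,\chi)=\int_0^\infty
 \big\langle\chi^2(\beta Z_X^2+Z_Y^2)+(T^2-1)(qY+\chi Z_Y)^2\big\rangle\,dY .
\]
Then
\begin{equation}\label{sign}
 \mathcal Q(1,1)=-\frac{\delta^2}{16\nu^3}+O(|\delta|^3).
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of the equation in \eqref{layer} is a smooth map from a
neighborhood of the origin in $\mathcal X^2\times\R$ to $\mathcal X^0$. At the
origin, the linearized problem is $b_{YY}+\beta b_{XX}=F$ with Dirichlet data. It
is uniquely solvable in $\mathcal X^2$ for $F\in\mathcal X^0$ and even, mean-zero
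data in $C^{2,1/2}$. Indeed, the zero Fourier mode is absent, so the Green and
Poisson kernels decay at the exponential rate $\nu>\mu$. This gives the weighted
supremum bound, and Schauder's estimates give the rest. The implicit function
theorem now provides $b_{\delta,h}$, smooth in the parameters, with $b_{0,h}=0$
and
\[
 b_{\delta,0}=\delta e^{-\nu Y}\cos X+O(\delta^2)\qquad\text{in }\mathcal X^2 .
\]

Write $b=b_{\delta,0}$, so that $T^2-1=2b+b^2$. The term $2bY^2$ has mean exactly
zero. Therefore
\begin{align*}
 \mathcal Q(1,1)&=\int_0^\infty\big\langle\beta Z_X^2+Z_Y^2+4YbZ_Y+Y^2b^2\big\rangle\,dY+O(|\delta|^3)\\
 &=\frac{\delta^2}{2\nu^3}\int_0^\infty\big(\psi^2+\psi'^2+4te^{-t}\psi'+t^2e^{-2t}\big)\,dt+O(|\delta|^3).
\end{align*}
Here $\psi'=\frac12(t^2-3t)e^{-t}$. The four integrals equal $\frac3{16}$,
$\frac3{16}$, $-\frac34$ and $\frac14$, and their sum is $-\frac18$.
\end{proof}

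We use the coordinates $x=e^{-y+i\theta}$ in the disc. Expansion \eqref{taylor}
is not available near the boundary points where $g=0$. There we rely on the
following estimate, which is also proved in Section 5.

\begin{lemma}\label{Lkey}
Let $n=2$ and $\max\{2,p-1\}<s<p$. There are $C,y_1>0$, depending only on $p$,
$s$ and $M$, such that every $v\in\mathcal V_M$ satisfies
\[
 \int_0^{2\pi}\big(|\nabla v|^{s-2}|\nabla_\tau v|^2\big)(e^{-y+i\theta})\,d\theta\le Cy^2,
 \qquad0<y<y_1 .
\]
\end{lemma}

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
We fix $\delta>0$ so small that $\mathcal Q(1,1)<0$ and that the smallness
requirements of Step 1 are met.

\smallskip
\emph{Step 1: the domains.} Let $T_k=1+b_{\delta,1/k}(k\theta,ky)$. This function
has mean $1$ on every circle about the origin, and \eqref{layer} becomes
\begin{equation}\label{flat}
 \partial_y^2T_k-\gamma\,\partial_yT_k-\beta\,\partial_\theta^2(1/T_k)=0 .
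\end{equation}
Define
\[
 P=e^{-y}T_k^{\beta/\gamma},\qquad Q=e^{-y}T_k^{1/\gamma}=T_kP,\qquad
 \vartheta=\int_0^\theta\big(T_k-\gamma^{-1}\partial_yT_k\big)\,d\theta' .
\]
The function $\vartheta-\theta$ has period $2\pi/k$ in $\theta$, and so
$|\vartheta-\theta|\le C\delta e^{-\mu ky}$. From the definition, from
\eqref{flat} and from the evenness of $T_k$, we obtain
\[
 \vartheta_\theta=-Q_y/P,\qquad
 \vartheta_y=-\frac\beta\gamma\,\partial_\theta(1/T_k)=P_\theta/Q .
\]
These two identities say that the complex form
$e^{i\vartheta}(-P\,dy+iQ\,d\theta)$ is closed in the punctured disc. Its integral
over the circle of radius $r$ is $O(r)$, and hence is zero. So the form equals
$d\Phi_k$ for some map $\Phi_k$.

The differential $D\Phi_k$ stretches the radial direction by
$T_k^{\beta/\gamma}$, stretches the tangential direction by $T_k^{1/\gamma}$, and
then rotates by $\vartheta-\theta$. Thus $\Phi_k$ extends to a $C^1$ map on
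$\overline B$. Normalizing $\Phi_k(0)=0$, we have
\[
 |D\Phi_k-I|\le C\delta r^{\mu k},\qquad|\Phi_k-\mathrm{id}|\le C\delta/k .
\]
For small $\delta$, the convexity of $B$ makes the maps $\Phi_k$ uniformly
bi-Lipschitz, and $\|\Phi_k-\mathrm{id}\|_{C^1}<\varepsilon$. By elliptic
regularity, $b_{\delta,1/k}$ is smooth up to $Y=0$. Hence $\Omega_k:=\Phi_k(B)$ is
a smooth simply connected domain.

The Jacobian of $\Phi_k$ is $J_k=T_k^{(1+\beta)/\gamma}=T_k^{p/(p-2)}$, and both
$T_k$ and $J_k$ take values in $[1/2,2]$ for small $\delta$. For $w=u\circ\Phi_k$,
\[
 |\nabla u|^2\circ\Phi_k=T_k^{-2\beta/\gamma}\big(w_r^2+T_k^{-2}|\nabla_\tau w|^2\big).
\]
Since $p\beta=1+\beta$, the first factor cancels the Jacobian in the energy:
\begin{equation}\label{exact}
 \int_{\Omega_k}|\nabla u|^p=E_k(w),\qquad\int_{\Omega_k}|u|^p=\int_BJ_k|w|^p .
\end{equation}
This gives (D1) and (D2), with $V_k=0$ and $m_k=1$.

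On radial functions, the Euler--Lagrange operator of $E_k/p$ coincides with
$-\Delta_p$. In particular $1-|\Phi_k^{-1}|^\gamma$ is $p$-harmonic away from the
origin; it is the barrier described in the Introduction. The function
$t_k\circ\Phi_k$ solves the Euler--Lagrange equation with right-hand side
$J_k\le2$. Comparing it with a multiple of $1-r^{p'}$ gives (D3).

By Jensen's inequality, $J_k$ has mean at least $1$ on every circle. Taking $w=z$
in \eqref{exact}, we find that $\lambda_1(\Omega_k)\le\lambda_1(B)$. In view of
Lemma \ref{Lcomp}, it remains to verify (H).

\smallskip
\emph{Step 2: the corrector.} Let $v_k$, $v$ and $\sigma_k$ be as in (H), and let
$g(\theta)=\partial_rv(e^{i\theta})$. On $\{g\ne0\}$ put $q=-|g|^{p-2}g'$. By
\eqref{taylor},
\begin{equation}\label{flux}
 |\sigma_k|^{p'-2}\to|g|^{2-p},\qquad\sigma_{k,\tau}/y\to q
 \qquad\text{as }k\to\infty,\ y\to0,
\end{equation}
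locally uniformly on $\{g\ne0\}$. The number
\[
 \mathcal I=\int_{\{g\ne0\}}|g|^{2-p}q^2\,d\theta=\int_{\{g\ne0\}}|g|^{p-2}|g'|^2\,d\theta
\]
is positive because $|g|$ is not constant. It is finite by Lemma \ref{Lkey},
\eqref{taylor} and Fatou's lemma. Since $\mathcal Q(q,q)=q^2\mathcal Q(1,1)$, we
may choose $\chi\in C_c^\infty(\{g\ne0\})$ so close to $q$ in
$L^2(|g|^{2-p}d\theta)$ that
\begin{equation}\label{neg}
 \int_{\{g\ne0\}}|g|^{2-p}\mathcal Q(q,\chi)\,d\theta<0 .
\end{equation}

Write $X=k\theta$ and $Y=ky$, and set
\[
 \zeta_k=k^{-2}\chi(\theta)Z(X,Y),\qquad
 \xi_{k,r}=e^y\partial_\theta\zeta_k,\qquad\xi_{k,\tau}=e^y\partial_y\zeta_k .
\]
For large $k$ we have $\zeta_k\in C^1(\overline B)$. The field $\xi_k$ is its
rotated gradient, so it is divergence-free. Moreover
$|\xi_k|\le Ck^{-1}e^{-\mu Y}$, and for bounded $Y$,
\[
 k\,\xi_{k,r}=\chi Z_X+o(1),\qquad k\,\xi_{k,\tau}=\chi Z_Y+o(1).
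\]
Since $v_k$ vanishes on $\partial B$,
\[
 \int_B|\sigma_k|^{p'-2}\sigma_k\cdot\xi_k=\int_B\nabla v_k\cdot\xi_k=0 .
\]
Consequently $E_k^*(\sigma_k+\xi_k)-\int_B|\sigma_k|^{p'}=\int_B(H_1+H_2)$, where
\begin{align*}
 H_1&=|\sigma_k+\xi_k|^{p'}-|\sigma_k|^{p'}-p'|\sigma_k|^{p'-2}\sigma_k\cdot\xi_k,\\
 H_2&=\big(|\sigma_k+\xi_k|^2+(T_k^2-1)(\sigma_{k,\tau}+\xi_{k,\tau})^2\big)^{p'/2}
 -|\sigma_k+\xi_k|^{p'} .
\end{align*}

\smallskip
\emph{Step 3: passage to the limit.} Take $\eta>0$ so small that
$K=\{|g|\ge\eta\}$ contains the support of $\chi$. Then take $y_0\in(0,y_1)$
small, depending on $\eta$. We split the disc into three regions.

The region $y\ge y_0$ contributes an amount that is exponentially small in $k$.

In the region $y<y_0$, $\theta\in K$, the flux $|\sigma_k|$ is bounded away from
zero and $|\sigma_{k,\tau}|\le Cy$. Hence
$k^2(|H_1|+|H_2|)\le C(1+Y^2)e^{-\mu Y}$. Taylor's formula, \eqref{flux} and the
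identity $p'-1=\beta$ give, uniformly for bounded $Y$,
\begin{align*}
 k^2H_1&=\tfrac{p'}2\,|g|^{2-p}\chi^2(\beta Z_X^2+Z_Y^2)+o(1),\\
 k^2H_2&=\tfrac{p'}2\,|g|^{2-p}(T^2-1)(qY+\chi Z_Y)^2+o(1).
\end{align*}
The area element is $k^{-1}e^{-2y}\,d\theta\,dY$, and periodic functions of
$k\theta$ converge weakly to their means. So $k^3$ times the contribution of this
region tends to $\frac{p'}2\int_K|g|^{2-p}\mathcal Q(q,\chi)\,d\theta$.

In the region $y<y_0$, $\theta\notin K$, we have $\xi_k=0$, and
$|\nabla v_k|\le2\eta$ for large $k$. Thus $H_1=0$ and
\[
 |H_2|\le Ce^{-\mu ky}|\nabla v_k|^{p-2}|\nabla_\tau v_k|^2
 \le C\eta^{p-s}e^{-\mu ky}|\nabla v_k|^{s-2}|\nabla_\tau v_k|^2 .
\]
By Lemma \ref{Lkey}, this region contributes at most $C\eta^{p-s}k^{-3}$, with $C$
independent of $\eta$.

Adding the three contributions and letting $\eta\to0$, we conclude from
\eqref{neg} that
\[
 \limsup_{k\to\infty}k^3\int_B(H_1+H_2)\le
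 \frac{p'}2\int_{\{g\ne0\}}|g|^{2-p}\mathcal Q(q,\chi)\,d\theta<0 .
\]
This is (H). Hence $\Omega=\Omega_k$ has the required properties for every large
$k$. \hfill$\square$

\section{Proof of Theorem \ref{T3}}

We first violate \eqref{PPW} with a radial potential on a ball, and then replace
the potential by holes. The assumption $p<3$ means that $2p'>3$, so we may fix
\[
 3<a<\min\{2p',p+1\}.
\]

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
\emph{Step 1: the potential.} We omit the index $k$ from the auxiliary functions.
For small $\delta>0$, define the following functions of $r$:
\[
 L=\big(1+(kz)^p\big)^{-a/p},\qquad m=e^{-\delta L},\qquad
 \omega=\delta aL\,\frac{(kz)^p}{1+(kz)^p},\qquad h=(1-\omega)m^{-p'} .
\]
Then $L$ is comparable to $\ell_k$, $0\le\omega\le\delta aL$, and
$m'/m=\omega z'/z$. With $\kappa=(n-p)/(p-1)>0$, define $R(r)$ by
\[
 \Big(\frac rR\Big)^\kappa=1+\kappa r^\kappa\int_r^{1/2}(h(t)-1)\,t^{-\kappa-1}\,dt .
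\]
Differentiating, and using $|h-1|\le C\delta L$, we find
\begin{equation}\label{R}
 R'=(1-\omega)\,m^{-p'}\Big(\frac Rr\Big)^{\frac{n-1}{p-1}},\qquad
 \Big|\frac Rr-1\Big|\le C\delta\Big(d+\frac1k\Big)L .
\end{equation}
The map $\Phi_k(x)=R(r)x/r$ takes $B$ onto a ball $\Omega_k$, and its Jacobian is
$j=R'(R/r)^{n-1}$. Set $m_k=m$ and
\[
 V_k\circ\Phi_k=\frac{\omega m^p}j\Big|\frac{z'}z\Big|^p,\qquad J_k=jm^{-p},\qquad
 T_k^{-2}=\frac{(rR'/R)^2}{1-\omega}=(1-\omega)m^{-2p'}\Big(\frac Rr\Big)^{2\kappa}.
\]
Each $V_k$ is bounded, because $\omega\le C(kz)^p$. Property (D1) follows from the
estimates above, and (D3) holds because $\Omega_k$ is a ball.

To check (D2), let $w=m\,(u\circ\Phi_k)$, and introduce the vector field $F$ and
the function $F_0$ given by
\[
 F=\frac{mR'}{1-\omega}\,(\nabla u)\circ\Phi_k,\qquad F_0=\frac{z'}z\,w .
\]
The chain rule gives
\[
 w_r=(1-\omega)F_r+\omega F_0,\qquad(1-\omega)|F_\tau|^2=T_k^{-2}|\nabla_\tau w|^2 .
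\]
By \eqref{R} and two applications of Jensen's inequality,
\begin{align*}
 j\,\big(|\nabla u|^p+V_k|u|^p\big)\circ\Phi_k&=(1-\omega)|F|^p+\omega|F_0|^p\\
 &\ge\big((1-\omega)|F|^2+\omega F_0^2\big)^{p/2}
 \ge\big(w_r^2+T_k^{-2}|\nabla_\tau w|^2\big)^{p/2}.
\end{align*}
When $w=z$ we have $F_r=F_0=z'$ and $F_\tau=0$, so equality holds throughout.
Integration gives (D2).

\smallskip
\emph{Step 2: condition \textup{(H)}.} From \eqref{R},
\[
 \log T_k^{-2}\ge\delta L\big(2p'-a-C\delta-C(d+1/k)\big).
\]
Since $a<2p'$, we can fix small $\delta$ and $d_0$ so that $T_k\le1-c\ell_k$ for
$d\le d_0$ and large $k$. Take $\xi_k=0$ in (H). The region $d>d_0$ contributes
$O(k^{-a})$ to $E_k^*(\sigma_k)-\int_B|\sigma_k|^{p'}$, and the integrand is
nonpositive elsewhere.

Choose a closed spherical cap on which neither $g$ nor $\nabla_\tau g$ vanishes.
Consider the points with direction in this cap and $d\le1/k$. At these points
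$T_k\le1-c$, and $|\sigma_{k,\tau}|\ge cd$ by \eqref{taylor}. The integrand is
therefore at most $-cd^2$ there, which contributes at most $-ck^{-3}$. This
proves (H).

By Lemma \ref{Lcomp}, we may fix $k$ so that the ball $G=\Omega_k$ and the
potential $V=V_k$ satisfy
\begin{equation}\label{pot}
 \lambda_2(G,V)/\lambda_1(G,V)>\Gamma_p(B).
\end{equation}

\smallskip
\emph{Step 3: the holes.} For two nonnegative potentials, Sobolev's inequality
gives $|\Ray_V-\Ray_W|\le C\|V-W\|_{n/p}\,\Ray_V$. We may thus assume in
\eqref{pot} that $V$ is constant on each of finitely many disjoint closed cubes
in $G$, and zero elsewhere.

We now use the homogenization theorem for perforated domains, due to Cioranescu
and Murat \cite{CM} for $p=2$; see \cite{AnB} for $1<p<n$. Require functions to
vanish on the balls of radius $c\,\epsilon^{n/(n-p)}$ centered at the points of
$\epsilon\mathbb Z^n$ in a cube. Then the $\Gamma$-limit in $L^p$ of
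$\int|\nabla u|^p$, as $\epsilon\to0$, acquires the term
$C(n,p)\,c^{n-p}\int|u|^p$ over that cube, with $C(n,p)>0$. The lower bound is
local, and the recovery sequence of a smooth function alters it only near the
holes. So we may use a different $c$ in each cube. We obtain domains
$G_\epsilon$, of the form stated in the theorem, whose energies on
$W^{1,p}_0(G_\epsilon)$ $\Gamma$-converge to $\int_G(|\nabla u|^p+V|u|^p)$ on
$W^{1,p}_0(G)$.

The recovery sequences give
$\limsup\lambda_1(G_\epsilon)\le\lambda_1(G,V)$. Suppose that
$\Lambda=\liminf\lambda_2(G_\epsilon)$ is finite. Take second eigenfunctions of
$G_\epsilon$, and normalize their positive and negative parts separately in
$L^p$. Along a subsequence these converge in $L^p$ to nonzero functions $u_1,u_2$
with $u_1u_2=0$ and $\Ray_V(u_i)\le\Lambda$. By \eqref{two},
$\Lambda\ge\lambda_2(G,V)$, and this is trivially true if $\Lambda=\infty$. Now
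\eqref{pot} yields $\Gamma_p(G_\epsilon)>\Gamma_p(B)$ for small $\epsilon$.
\hfill$\square$

\section{Uniform estimates near the boundary}

It remains to prove Lemmas \ref{Llip} and \ref{Lkey}. The first is a barrier
argument.

\medskip
\noindent\textbf{Proof of Lemma \ref{Llip}.}
By (D1), $\dist(\Phi_k(x),\partial\Omega_k)$ is comparable to $d(x)$. Every
compact subset of $B$ lies in $\Omega_k$ for large $k$, and $V_k\to0$ uniformly
on it. Two fixed test functions in \eqref{two} therefore bound
$\lambda_2(\Omega_k,V_k)$.

Since $V_k\ge0$, Moser's iteration gives $\|\varphi_k\|_\infty\le C$, and
$-\Delta_p(\pm\varphi_k)\le C$ where $\pm\varphi_k>0$. Comparison with a multiple
of $t_k$, together with (D3), shows that
$|\varphi_k|\le C\dist(\cdot,\partial\Omega_k)$. By (D1) it follows that
$|\Delta_p\varphi_k|\le C/\dist(\cdot,\partial\Omega_k)$. We apply \eqref{grad}
with $\rho$ equal to half the distance to the boundary, and obtain
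$|\nabla\varphi_k|\le C$. Since $|\nabla m_k|\le C/d$, the functions $\phi_k$ are
uniformly Lipschitz as well.

Suppose that $\|\phi_k^-\|_p\to0$ along a subsequence. A further subsequence of
$\varphi_k$, extended by zero, converges uniformly to some $\varphi\ge0$ with
$\|\varphi\|_{L^p(B)}=1$ and $-\Delta_p\varphi\ge0$ in $B$. By the strong maximum
principle, $\varphi>0$ in $B$. So the measure of $\{\varphi_k<0\}$ tends to zero.
Poincar\'e's inequality then forces $\Ray_{V_k}(\varphi_k^-)\to\infty$, which
contradicts the bound on the eigenvalues. The positive part is treated in the
same way. \hfill$\square$

\medskip

For the second lemma we use some facts that are special to the plane. If $u$ is
$p$-harmonic and $p\ge2$, then its complex gradient is $K$-quasiregular with
$K=p-1$; see \cite{BI}. A bounded $K$-quasiregular map $W$ is locally H\"older
continuous with exponent $1/K$ and has $DW$ locally in $L^2$. Both bounds depend
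only on $K$, on $\sup|W|$ and on the sets involved. It also satisfies
\begin{equation}\label{osc}
 \Big(\osc_{B_\rho}W\Big)^2\le C\int_{B_{2\rho}}|DW|^2 .
\end{equation}
Finally, $|W|^{t-1}W$ is quasiregular for every $t>0$, with distortion depending
only on $K$ and $t$. For these properties see \cite{AIM}.

\medskip
\noindent\textbf{Proof of Lemma \ref{Lkey}.}
Regard $v$ as a function of $(\theta,y)$, with gradient $Dv$, so that
$|Dv|=r|\nabla v|$. The equation becomes
\[
 -\dv\big(e^{(p-2)y}|Dv|^{p-2}Dv\big)=e^{-2y}f .
\]
For an interval $I$ of the $\theta$-axis with $|I|\le1$, put
\[
 Q_I=3I\times[0,|I|],\qquad S_I=\sup_{Q_I}|Dv|,\qquad L_I=S_I+|I|,\qquad e_I=L_I^s/|I| .
\]
Call $I$ \emph{regular} if $S_I\ge|I|$ and $\osc_{Q_I}Dv\le S_I/2$, and
\emph{singular} otherwise.

Rescale $Q_I$ to $[-1,2]\times[0,1]$ and divide $v$ by $|I|L_I$. The resulting
function $u_I$ vanishes on the lower side and has $|Du_I|\le1$. It solves an
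equation of the same type, with weight $e^{(p-2)|I|y}$. The new right-hand side
has Lipschitz norm at most $C|I|^pL_I^{1-p}\le C|I|$. Hence the functions $u_I$
are uniformly bounded in $C^{1,\alpha}$ on compact subsets of
$(-1,2)\times[0,1)$.

If $I$ is regular, then $|Du_I|\ge1/4$, and Schauder's estimates bound $D^2u_I$
on $[0,1]\times[0,1/2]$. Since $v_\theta=0$ at $y=0$, we get
\begin{equation}\label{reg}
 |v_\theta(\theta,y)|\le CL_I\,y/|I|\qquad\text{for }\theta\in I,\ 0\le y\le|I|/2 .
\end{equation}

We claim that there are an integer $N$ and a length $l>0$, depending only on $p$,
$s$ and $M$, with the following property. If $|I|\le l$ and $I$ is divided into
$N$ equal intervals $J$, then
\begin{equation}\label{decay}
 \sum_{J\text{ singular}}e_J\le\tfrac12\,e_I .
\end{equation}

Fix $N\ge100$, and suppose that \eqref{decay} fails for a sequence of functions
in $\mathcal V_M$ and of intervals with $|I|\to0$. Along a subsequence, the
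positions of the singular subintervals do not change, and $u_I$ converges in
$C^1$ on compact subsets of $(-1,2)\times[0,1)$. After odd reflection, the limit
$u$ is $p$-harmonic in $(-1,2)\times(-1,1)$, with $|Du|\le1$.

Let $g_J$ be the supremum of $|Du|$ on the rescaled box $Q_J$. We have
$e_J/e_I=N(L_J/L_I)^s$ and $|J|/L_I\le1/N$. Passing to the limit gives
\begin{equation}\label{fail}
 \frac12\le N\sum_{J\text{ singular}}\Big(g_J+\frac1N\Big)^s .
\end{equation}
For each $J$ in this sum, either $g_J\le1/N$, or the oscillation of $Du$ on the
rescaled box is at least $g_J/2$. Let $\mathcal S$ be the set of intervals of the
second kind. By the H\"older estimate,
\[
 g_J\le CN^{-1/(p-1)}\qquad\text{for }J\in\mathcal S .
\]
Fix $0<t<s-(p-1)$ and put $W=|Du|^{t/2-1}Du$, which is quasiregular up to a
reflection. For $J\in\mathcal S$, the oscillation of $W$ on the rescaled box is at
least $c\,g_J^{t/2}$. Each such box lies in a disc of radius $2/N$. The doubled
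discs have bounded overlap and lie in a fixed compact subset of the rectangle.
By \eqref{osc} and the local $L^2$ bound on $DW$,
\[
 \sum_{J\in\mathcal S}g_J^{\,t}\le C .
\]
The right-hand side of \eqref{fail} is therefore at most
\[
 CN^{2-s}+CN^{1-\frac{s-t}{p-1}},
\]
where $C$ depends only on $p$, $s$ and $t$. Both exponents are negative, so
\eqref{fail} is impossible when $N$ is large. This proves the claim.

Now divide the circle into equal intervals of a fixed length $l_1\le l$, and let
$0<y<y_1:=l_1/2$. Repeatedly divide into $N$ equal parts every interval that is
singular and has length at least $2Ny$. The process ends with a partition
$\mathcal P$.

The sum of $e_I$ over the initial intervals is bounded, because $\mathcal V_M$ is
bounded in $C^1$. By \eqref{decay}, the sum over all intervals that get divided
is at most twice as large. Each of the $N$ parts $J$ of a divided interval $I$
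has $e_J\le Ne_I$. Hence $\sum_{I\in\mathcal P}e_I\le C$, independently of $y$.

Every $I\in\mathcal P$ has $|I|\ge2y$, and either is regular or has $|I|<2Ny$. In
the second case, the inequality in \eqref{reg} holds trivially at height $y$,
with $C=2N$. We conclude that
\[
 \int_0^{2\pi}|Dv|^{s-2}v_\theta^2\,d\theta
 \le C\sum_{I\in\mathcal P}|I|\,L_I^s\,\frac{y^2}{|I|^2}
 =Cy^2\sum_{I\in\mathcal P}e_I\le Cy^2 ,
\]
which proves the lemma. \hfill$\square$

\end{document}
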